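# Fading as a Single Random Range: An Elementary Proof of the Broadcast Transport Capacity Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haenggi determined the broadcast transport capacity of a Poisson network in $\mathbb R^d$ with Nakagami-$m$ fading and showed that it is unbounded if the path loss exponent is below $d+1$. We prove this theorem from linearity of expectation, the volume of a spherical shell, and one derivative. The proof uses no point process theory and applies to any fading distribution and any stationary network. Combined with a short count, the same identity gives his results on connectivity and on distribution-preserving fading.

## I. Introduction and System Model

### A. Motivation

Under fading, each node has its own reception range, so the connected nodes form an irregular set. The expectation of a sum, however, does not depend on how its terms are coupled. When computing means we may therefore give all nodes the *same* fading variable, which turns the connected region into a ball.

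We apply this observation to the principal results of Haenggi [1], using the numbering of the arXiv version.

*Broadcasting.* We take as the main theorem of [1] the capacity result [1, Prop. 12], together with the sum-distance formula [1, Prop. 11] on which it rests. The proof in [1], the only one we have found, uses the mapping theorem, independent thinning, Campbell's theorem, and an integral of the incomplete gamma function. In Theorem 5, these four steps are replaced by Prop. 1 and the integral of a polynomial. We also prove the tightness of the accompanying lower bound, which [1] states without proof.

*Connectivity.* The other central results of [1] are that fading preserves the law of the path loss process when the path loss exponent equals $d$ [1, Prop. 3], and the description of the connected nodes [1, Prop. 6]. The former was extended to all exponents in [2]. The shortest proof we know, [3, Lemma 1], invokes the displacement theorem and exchanges two integrals. Our proof has fewer prerequisites, since a direct count replaces that theorem. For a reader who takes the displacement theorem for granted, this part is not shorter than [3].

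The underlying ideas have precedents. Random communication ranges were used in [4]. Averaging a ball count over one fading variable appears in [3] and, for general networks, in [5, Sec. 2]. The count in Prop. 2 is the classical argument behind the colouring and marking theorems [6]. The one-variable maximization in Theorem 5 occurs in [1] and in [7, Thm. 2]. Our contribution is the direct route from a shell count to the capacity theorem, and the tightness proof.

Section II contains the two counting arguments, Section III treats connectivity, and Section IV treats broadcasting. The main theorem depends only on Prop. 1.

### B. Notation and symbols

| Symbol | Meaning |
|---|---|
| $d$, $c_d$ | dimension, volume of the unit ball in $\mathbb R^d$ |
| $\alpha>0$ | path loss exponent |
| $\delta$, $\Delta$ | $d/\alpha$, $(d+1)/\alpha$ |
| $s>0$ | path gain threshold |
| $\mathsf f$, $F$ | generic fading variable, its cdf |
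| $\rho$ | $(\mathsf f/s)^{1/\alpha}$, the random range |
| $\Lambda$, $\lambda$ | measure with $\Lambda([0,a))=c_da^\delta$, its density $c_d\delta x^{\delta-1}$ |
| $\mathcal W$ | principal branch of the Lambert function |

### C. Network model

*Node distribution.* The nodes form a Poisson process of intensity 1 in $\mathbb R^d$. Thus a ball of volume $V$ contains a Poisson number of nodes with mean $V$, and given their number, these nodes are independent and uniform. Their distances from the origin are $\mathsf r_1<\mathsf r_2<\cdots$.

*Fading model.* The variables $\mathsf f,\mathsf f_1,\mathsf f_2,\ldots$ are iid, nonnegative, of mean 1, and independent of the nodes. For Nakagami-$m$ fading, they are gamma distributed with shape and rate $m$, so
$$
\mathbb E\,\mathsf f^p=\frac{\Gamma(m+p)}{m^p\,\Gamma(m)},\qquad p>0. \tag{1}
$$

*Connectivity.* The path losses without and with fading are
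$$
\Phi=\{\mathsf x_i=\mathsf r_i^\alpha\},\qquad \Xi=\{\xi_i=\mathsf x_i/\mathsf f_i\},
$$
where $\xi_i=\infty$ if $\mathsf f_i=0$. Node $i$ is *connected* if $\xi_i<1/s$. We write $\hat\Phi=\{\mathsf x_i:\xi_i<1/s\}$, and $\hat N$ for the number of connected nodes.

Prop. 1 and Section IV use only the following part of the model.

> **(H)** For every $r\ge0$, $\mathbb E\,\#\{i:\mathsf r_i<r\}=c_dr^d$. Each $\mathsf f_i$ has cdf $F$ and is independent of $\mathsf r_i$.

This holds for any stationary network of intensity 1 whose fading variables have cdf $F$ and are independent of the nodes. The fading variables may depend on one another.

## II. Properties of the Point Processes

**Proposition 1 (Shell identity).** *Under (H), the expected number of connected nodes at distance at least $r\ge 0$ is*
$$
n(r)=c_d\,\mathbb E\,(\rho^d-r^d)^+. \tag{2}
$$

*Proof.* Node $i$ is connected exactly when $\mathsf r_i<(\mathsf f_i/s)^{1/\alpha}$. Since $(\mathsf r_i,\mathsf f_i)$ and $(\mathsf r_i,\mathsf f)$ have the same law,
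$$
n(r)=\sum_i\mathbb P[r\le \mathsf r_i<\rho]=\mathbb E\,\#\{i:r\le\mathsf r_i<\rho\}.
$$
Given $\rho$, the last count has mean $c_d(\rho^d-r^d)^+$, the volume of the shell. ∎

Prop. 1 supplies all the means we need. The next statement supplies the distributions.

**Proposition 2 (Poisson counts).** *In the Poisson network, let $A_1,\ldots,A_k$ be disjoint Borel subsets of $[0,\infty)^2$, and let $N_j=\#\{i:(\mathsf x_i,\mathsf f_i)\in A_j\}$. If the $N_j$ have finite means, they are independent Poisson variables.*

*Proof.* Let $N_j^V$ count only the nodes in the centered ball of volume $V$. Given the number of nodes in this ball, their pairs $(\mathsf x_i,\mathsf f_i)$, listed in uniformly random order, are iid. Let $p_j$ be the probability that one such pair lies in $A_j$, so that $\mathbb EN_j^V=Vp_j$. For $z_j\in[0,1]$,
$$
\mathbb E\prod_j z_j^{N_j^V}
=\sum_{\ell\ge0}e^{-V}\frac{V^\ell}{\ell!}\Big(1-\sum_jp_j(1-z_j)\Big)^\ell
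=\prod_je^{-(1-z_j)\mathbb EN_j^V}.
$$
As $V\to\infty$, we have $N_j^V\uparrow N_j$. By bounded convergence on the left and monotone convergence on the right, the identity holds for the $N_j$. Its right side is the generating function of independent Poisson variables. ∎

**Corollary 3 (Distribution preservation).** *If $\mathbb E\,\mathsf f^\delta<\infty$, then $\Xi$ is a Poisson process with mean measure $\mathbb E(\mathsf f^\delta)\Lambda$. In particular, if $\delta=1$, then $\Xi$ and $\Phi$ have the same law for every unit-mean fading distribution.*

*Proof.* Taking $r=0$ and $s=1/a$ in (2) gives $\mathbb E\,\Xi([0,a))=\mathbb E(\mathsf f^\delta)\,c_da^\delta$, which determines the mean measure. For disjoint bounded Borel sets $B_j$, apply Prop. 2 with $A_j=\{(x,f):f>0,\ x/f\in B_j\}$. The process $\Phi$ is the case $\mathsf f\equiv1$. ∎

## III. Connectivity

**Corollary 4 (Connected nodes).** *Suppose that $\mathbb E\,\mathsf f^\delta<\infty$.*

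*(a) $\hat\Phi$ is Poisson with density $\lambda(x)(1-F(sx))$.*

*(b) $\hat N$ is Poisson with mean $c_ds^{-\delta}\,\mathbb E\,\mathsf f^\delta$. Hence fading multiplies the expected number of connected nodes by $\mathbb E\,\mathsf f^\delta$.*

*Proof.* By (2) and Tonelli's theorem, for $a\ge0$,
$$
\mathbb E\,\hat\Phi([a,\infty))=c_d\,\mathbb E\big((\mathsf f/s)^\delta-a^\delta\big)^+=\int_a^\infty\lambda(x)\,\mathbb P[\mathsf f>sx]\,\mathrm dx .
$$
This gives the density and, at $a=0$, the mean of $\hat N$. For disjoint Borel sets $B_j$, apply Prop. 2 with $A_j=\{(x,f):x\in B_j,\ sx<f\}$. ∎

## IV. Broadcasting

### A. Sum-distance and capacity

Following [1], a transmission at rate $R$ has threshold $s=2^R-1$. The *broadcast transport sum-distance* and *capacity* are
$$
D(s)=\mathbb E\sum_{i:\,\xi_i<1/s}\mathsf r_i,\qquad C=\sup_{R>0}R\,D(2^R-1).
$$

**Theorem 5 (Broadcast transport capacity).** *Under (H),*
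$$
D(s)=Ks^{-\Delta},\qquad K=c_d\,\frac d{d+1}\,\mathbb E\,\mathsf f^\Delta . \tag{3}
$$
*Moreover:*

*(a) If $\Delta<1$, the capacity is attained at the unique rate*
$$
R_{\rm opt}=\frac{\Delta^{-1}+\mathcal W(-e^{-1/\Delta}/\Delta)}{\log2},
$$
*and*
$$
C\ge\frac K{\log2}\,(\Delta^{-1}-\Delta)\big(e^{\Delta^{-1}-\Delta}-1\big)^{-\Delta}. \tag{4}
$$

*(b) If $\Delta=1$, then $C=c_d\delta/\log2$ for every fading distribution. This value is approached as $R\to0$.*

*(c) If $\Delta>1$, then $R\,D(2^R-1)\to\infty$ as $R\to0$.*

*Proof.* Since $\mathsf r_i=\int_0^\infty\mathbf 1\{\mathsf r_i\ge r\}\,\mathrm dr$, the identity (2) gives
$$
D(s)=\int_0^\infty n(r)\,\mathrm dr=c_d\,\mathbb E\int_0^\rho(\rho^d-r^d)\,\mathrm dr=c_d\,\frac d{d+1}\,\mathbb E\,\rho^{d+1},
$$
which is (3). The constant $K$ is positive, and it is finite for $\Delta\le1$ because $\mathbb E\,\mathsf f=1$.

With $t=R\log2$, the quantity to be maximized is $Kg(t)/\log 2$, where $g(t)=t(e^t-1)^{-\Delta}$. We have
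$$
(\log g)'(t)=\frac{1-\Delta q(t)}t,\qquad q(t)=\frac t{1-e^{-t}}. \tag{5}
$$
Since $1/q(t)=\int_0^1e^{-tu}\,\mathrm du$, the function $q$ increases strictly from $1$ to $\infty$.

If $\Delta\ge1$, then $g$ is decreasing, and $g(t)\sim t^{1-\Delta}$ as $t\to0$. This proves (c). It also proves (b), because $K=c_d\delta$ when $\Delta=1$.

If $\Delta<1$, the unique maximizer $t_*$ solves $q(t_*)=1/\Delta$. In terms of $w=t_*/(e^{t_*}-1)\in(0,1)$, this reads
$$
1/\Delta=t_*+w=we^{t_*}. \tag{6}
$$
Hence $-we^{-w}=-e^{-1/\Delta}/\Delta$. As $-w>-1$, it follows that $-w=\mathcal W(-e^{-1/\Delta}/\Delta)$, and $t_*=1/\Delta-w$ gives $R_{\rm opt}$. Finally, (4) is the inequality $g(t_*)\ge g(t_0)$ for $t_0=\Delta^{-1}-\Delta$. ∎

*Remarks:*

1. Inserting (1) into (3) and Cor. 4 yields the Nakagami-$m$ formulas of [1, Props. 6 and 11]. The constant $K$ is the $D_m^1$ of [1], and the broadcast fading gain is $\mathbb E\,\mathsf f^\Delta$.
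2. A transmit power $P$ replaces $s$ by $s/P$ and thus multiplies $K$ by $P^\Delta$. So (c) holds at every power, and $R_{\rm opt}$ depends on neither the power nor the fading.
3. By (6), $t_*-t_0=\Delta-w$. Since $\Delta=(1-e^{-t_*})/t_*$,
$$
\frac\Delta w=\frac{e^{t_*}+e^{-t_*}-2}{t_*^2}>1. \tag{7}
$$
Thus $t_0<t_*$, which is the bound $s_{\rm opt}\ge e^{\Delta^{-1}-\Delta}-1$ noted in [1].

### B. Tightness of the lower bound

According to [1], the bound (4) is within $0.13\%$ of $C$. This figure must be read as rounded. At $\Delta=0.4$ we have $t_0=2.1$ and $g(2.1)/g(2.23)=0.99868\ldots$, so the gap exceeds $0.131\%$. The next proposition proves the figure to its two stated decimals. Nothing above depends on it.

**Proposition 6 (Tightness).** *For every $\Delta\in(0,1)$, the right side of (4) exceeds $(1-0.00135)\,C$.*

*Proof.* Let $L=\log g(t_*)-\log g(t_0)$. As $e^{-L}\ge1-L$, it suffices to show that $L<0.00135$. Put
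$$
\varepsilon=1-t_0/t_*=(\Delta-w)/t_*\in(0,1).
$$

*Step 1.* The function $q(u)=\frac u2+\frac u2\coth\frac u2$ is convex, since $(v\coth v)''=2(v\coth v-1)/\sinh^2v>0$. We have $\Delta q(t_*)=1$ and $\Delta q'(t_*)=(1-w)/t_*$, so the tangent at $t_*$ gives $1-\Delta q(u)\le(1-w)(1-u/t_*)$. Integrating (5) from $t_0$ to $t_*$,
$$
L\le(1-w)\big(-\log(1-\varepsilon)-\varepsilon\big)\le(1-w)\Big(\frac{\varepsilon^2}2+\frac{\varepsilon^3}{3(1-\varepsilon)}\Big). \tag{8}
$$

*Step 2.* We claim that $\varepsilon<a+bw$ with $a=0.049$ and $b=0.0385$. After division by $w$ and use of (7), the claim is $H(t_*)>0$, where
$$
H(t)=b+a\,\frac{e^t-1}t-\frac{e^t+e^{-t}-2-t^2}{t^3}.
$$
For $k\ge1$, the coefficient of $t^k$ in $H$ is $a/(k+1)!$ if $k$ is even, and $a/(k+1)!-2/(k+3)!$ if $k$ is odd. It is positive for all $k\ge4$. So for $t>0$,
$$
H''(t)\ge\frac a3+\Big(\frac a4-\frac1{60}\Big)t+\frac a{10}t^2>0.015 .
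$$
Direct evaluation gives $H(2.4)=0.00052\ldots$ and $H'(2.4)=-0.00055\ldots$. By Taylor's theorem,
$$
H(t)\ge H(2.4)-\frac{H'(2.4)^2}{2\cdot0.015}>0\qquad\text{for all }t>0.
$$

*Step 3.* Let $A=a+b=0.0875$. By Step 2, $\varepsilon<A$ and $1-w<(A-\varepsilon)/b$. On $[0,A]$, the maxima of $(A-\varepsilon)\varepsilon^2$ and $(A-\varepsilon)\varepsilon^3$ are $4A^3/27$ and $27A^4/256$. Therefore (8) gives
$$
L<\frac1b\Big(\frac{2A^3}{27}+\frac{9A^4}{256(1-A)}\Big)=0.001347\ldots<0.00135 .
$$
∎

## V. Concluding Remarks

The connectivity gain $\mathbb E\,\mathsf f^\delta$ and the broadcast gain $\mathbb E\,\mathsf f^\Delta$ come from one function. They are read off from the value at zero and from the integral of the shell count (2).

The Poisson hypothesis and the independence of the fading variables are needed only to identify distributions. The capacity theorem, including its threshold at $\alpha=d+1$, requires only that the mean number of nodes in a ball equal its volume and that each node's fading have law $F$ independently of its distance.
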